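\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\So}{\mathcal{S}_0}
\newcommand{\Qb}{Q_{\rm b}}
\newcommand{\Vm}{V_{\rm max}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Torus-like minimizers: a short proof]{Torus-like Landau-de Gennes minimizers\\ in the Lyuksyutov regime: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dipasquale, Millot and Pisante on the topology of the biaxiality sets of Landau-de Gennes minimizers, including the regularity and the absence of isotropic melting on which it rests. Both analytic facts come from one comparison inequality: M\"obius transformations of the target lower the energy of a homogeneous extension by a fixed fraction. No blow-up analysis, $\eps$-regularity or Liouville theorem is needed. The topological conclusions follow from the non-orientability of the leading eigenline, which yields two loops with odd linking number. In particular, the biaxiality regions are linked without any assumption on critical values.
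\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A nematic liquid crystal can resolve a point defect by melting at its core, or by opening it into a ring surrounded by biaxial tori \cite{Ly,PeTr}. Dipasquale, Millot and Pisante \cite{DMP} proved that, when melting is expensive, minimizers of the Landau-de Gennes energy have the main topological features of the second picture, with no symmetry assumed. The purpose of this article is to prove their theorem by more elementary means. We begin with the setting.

The order parameter takes values in the space $\So\simeq\R^5$ of real symmetric traceless $3\times3$ matrices, with inner product $P\cdot Q=\tr(PQ)$. We write $\bbS^4$ for its unit sphere and $\bbB$ for its closed unit ball.

\begin{definition}
The \emph{signed biaxiality} of a nonzero $Q\in\So$ is
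\[\widetilde\beta(Q):=\sqrt6\,\frac{\tr(Q^3)}{|Q|^3}\in[-1,1].\]
\end{definition}

The largest eigenvalue of $Q$ is simple exactly when $\widetilde\beta(Q)>-1$, and all three eigenvalues are simple exactly when $|\widetilde\beta(Q)|<1$.

Throughout, $\Omega\subset\R^3$ is a bounded open set with $C^3$ boundary, $\Qb\in C^{1,1}(\partial\Omega;\bbS^4)$, and $\lambda>0$. In the normalization of \cite{DMP}, the energy with parameter $\mu>0$ is
\[
\mathcal F_{\lambda,\mu}(Q):=\int_\Omega\frac12|\nabla Q|^2+\lambda W(Q)+\frac\mu4(1-|Q|^2)^2\,dx,
\]
where
\[
W(Q):=\frac{|Q|^4}{4\sqrt6}-\frac{\tr(Q^3)}3+\frac1{12\sqrt6}\geq0.
\]
It is minimized over the class $W^{1,2}_{\Qb}(\Omega;\So)$ of Sobolev maps with trace $\Qb$. The \emph{Lyuksyutov regime} consists in letting $\mu\to\infty$ with $\lambda$ fixed. The limit problem is to minimize
\[
\mathcal E_\lambda(Q):=\int_\Omega\frac12|\nabla Q|^2+\lambda W(Q)\,dx
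\]
over the class $\mathcal A_{\Qb}(\Omega)$ of maps in $W^{1,2}_{\Qb}(\Omega;\So)$ with $|Q|=1$ a.e. The analytic input of the main theorem is the following part of \cite[Theorems 1.2 and 1.3]{DMP}.

\begin{theorem}\label{thm:reg}
Every minimizer of $\mathcal E_\lambda$ over $\mathcal A_{\Qb}(\Omega)$ lies in $C^\omega(\Omega)\cap C^{1,\alpha}(\overline\Omega)$ for all $\alpha\in(0,1)$.
\end{theorem}

\begin{theorem}\label{thm:melt}
Every minimizer $Q$ of $\mathcal F_{\lambda,\mu}$ over $W^{1,2}_{\Qb}(\Omega;\So)$ has the same regularity, and
\[
0\leq1-|Q|^2\leq C\mu^{-\nu}\quad\text{in }\overline\Omega,
\]
with $\nu>0$ universal and $C=C(\lambda,\Omega,\Qb)$. Hence there is $\mu_\lambda=\mu_\lambda(\lambda,\Omega,\Qb)$ such that minimizers vanish nowhere when $\mu>\mu_\lambda$.
\end{theorem}

In \cite{DMP}, Theorem \ref{thm:reg} is proved along the lines of the Schoen-Uhlenbeck theory \cite{SU1,SU2,SU3}. This requires monotonicity formulae, a reflection across the boundary, $\eps$-regularity, compactness of blow-ups, and two Liouville theorems. Melting is then excluded by a compactness argument as $\mu\to\infty$, which uses the smoothness of the limit. The later works known to us quote this theory or \cite{DMP}; see \cite{GW,FWW,DSZ}. In particular, Fu, Wang and Wang \cite{FWW} start from the results of \cite{DMP} and obtain the better rate $O(\mu^{-1})$.

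We replace this whole chain with Proposition \ref{prop:ext}. For sphere-valued maps it says that \emph{every} $g\in W^{1,2}(\bbS^2;\bbS^4)$ has an extension to the ball with energy at most $\theta$ times that of $g(x/|x|)$, where $\theta<1$ is universal. The same competitor handles the penalty term and the Dirichlet condition. The energy of a minimizer in a ball of radius $r$ is then $O(r^\gamma)$ for some $\gamma>1$, down to the scale $\mu^{-1/2}$, and both theorems follow from linear theory.

The ingredients have a history. Deriving decay from a differential inequality is Morrey's method \cite{Mo}. Improving on a cone by a fixed fraction is the idea of Reifenberg's epiperimetric inequality \cite{Re}; see \cite{CP} for harmonic maps. Averaging over conformal fields of a target sphere is due to Leung \cite{Le}, and Schoen and Uhlenbeck \cite{SU3} combined it with the sharp Hardy constant to study tangent maps (see also \cite[Section 4.3]{DMP}). Competitors selected by averaging appear in \cite{HKL}. Our additional observation is that the M\"obius maps can be made to fix a prescribed point $p\in\bbS^4$. This preserves the boundary value $p$. It also makes the cost of the deformation proportional to $\int|g-p|^2$, which Poincar\'e's inequality controls whether or not $g$ is harmonic.

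\medskip
We turn to topology. Given $Q:\overline\Omega\to\So\setminus\{0\}$, put $\beta:=\widetilde\beta\circ Q$. Sets such as $\{\beta\leq t\}$ are taken in $\overline\Omega$. On $\{\beta>-1\}$, let $\Vm(x)$ be the eigenline of the largest eigenvalue of $Q(x)$. An \emph{orientation} of $\Vm$ on a set $X$ is a continuous map $v:X\to\bbS^2$ with $v(x)\in\Vm(x)$. The hypotheses of \cite{DMP} are:
\begin{itemize}
\item[$(HP_0)$] $Q\in C^1(\overline\Omega;\So\setminus\{0\})\cap C^\omega(\Omega;\So)$;
\item[$(HP_1)$] $\bar\beta:=\min_{\partial\Omega}\beta>-1$;
\item[$(HP_2)$] $\Omega$ is connected and simply connected;
\item[$(HP_3)$] $\Vm$ has an orientation $v_{\rm max}$ on $\partial\Omega$ of odd total degree.
\end{itemize}
Under $(HP_2)$ the components of $\partial\Omega$ are spheres. An orientation therefore exists on each of them and is unique up to sign, so $(HP_3)$ is only a parity condition. It holds, with $\bar\beta=1$, if $\partial\Omega$ has an odd number of components and $\Qb=\sqrt{3/2}\,(\vec n\otimes\vec n-\frac13I)$, where $\vec n$ is the unit normal.

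\begin{definition}
Two disjoint compact sets $A,B\subset\overline\Omega$ are \emph{mutually linked} if neither of the inclusions $A\hookrightarrow\overline\Omega\setminus B$ and $B\hookrightarrow\overline\Omega\setminus A$ is null-homotopic.
\end{definition}

As in \cite{DMP}, $Q\in C^\omega(\overline\Omega)$ means that $Q$ extends analytically to a neighborhood of $\overline\Omega$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $Q$ minimize $\mathcal E_\lambda$ over $\mathcal A_{\Qb}(\Omega)$, or $\mathcal F_{\lambda,\mu}$ over $W^{1,2}_{\Qb}(\Omega;\So)$ with $\mu>\mu_\lambda$. Then $(HP_0)$ holds. Under $(HP_1)$--$(HP_3)$ we have moreover:
\begin{itemize}
\item[1)] $\beta$ has at most countably many critical values in $[-1,\bar\beta]$, with no accumulation point other than $\bar\beta$. For each regular value $t\in(-1,\bar\beta)$, the smooth surface $\{\beta=t\}\subset\Omega$ has a component of positive genus.
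\item[2)] If $-1\leq t_1<t_2<\bar\beta$, the compact sets $\{\beta\leq t_1\}\subset\Omega$ and $\{\beta\geq t_2\}$ are nonempty and not simply connected.
\item[3)] If $Q\in C^\omega(\overline\Omega)$ and $\bar\beta=1$, then $\beta$ has finitely many critical values, and the compact set $\{\beta=1\}$ meets $\Omega$ and is not simply connected.
\item[4)] If $-1\leq t_1<t_2<\bar\beta$, then $\{\beta\leq t_1\}$ and $\{\beta\geq t_2\}$ are mutually linked. In fact, a loop in the first set has odd linking number with a loop in the second.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.6]{DMP} with a stronger claim 4): there, mutual linking is obtained when $(t_1,t_2)$ contains no critical value. Whenever we assert that a set is not simply connected, we exhibit a noncontractible loop in it.

The degree obstruction behind the theorem is taken from \cite[Proposition 5.5]{DMP}, where an Euler class computation shows that the leading eigenvector has degree zero on a biaxial sphere. An explicit homotopy on a double cover gives the same conclusion in every genus. It follows that $\Vm$ is not orientable, and Alexander duality supplies the linked loops. We need no gradient-flow retractions and no separate treatment of critical levels. The underlying picture, a half-integer disclination ring carrying a hedgehog charge, is classical in physics \cite{Ja,ACMK}.

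\begin{remark}
We do not revisit the results of \cite{DMP} that Theorem \ref{thm:main} does not need, such as higher boundary regularity, the estimates for nonminimizing critical points, or the instability of the hedgehog. Finer information on the biaxiality sets is known in special situations. Regular levels are unions of tori for smooth axially symmetric minimizers \cite{DMP2}. Di Fratta, Slastikov and Zarnescu \cite{DSZ} give a computer-assisted proof of axial symmetry in a ball with radial anchoring and $\lambda=0$. Geng and Wang \cite{GW} study the local structure of the defects in $\{\beta=-1\}$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Energy decay by comparison: the tools}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove the extension inequality and deduce a decay estimate valid for both minimization problems. We then list the facts from linear theory used afterwards.

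\subsection{The extension inequality}

\begin{proposition}\label{prop:ext}
There is a universal $\theta\in(0,1)$ such that, for every $m\geq1$, every $g\in W^{1,2}(\bbS^2;\bbB)$ is the trace of some $v\in W^{1,2}(B_1;\bbB)$ with
\begin{equation}\label{eq:ext}
\int_{B_1}|\nabla v|^2+m(1-|v|^2)^2\,dx\leq\theta\int_{\bbS^2}|\nabla_{\rm tan}g|^2+m(1-|g|^2)^2\,d\mathcal H^2.
\end{equation}
Moreover, $v$ can be chosen so that
\begin{itemize}
\item[(a)] if $|g|=1$ a.e., then $|v|=1$ a.e.;
\item[(b)] if $g$ equals a constant $p\in\bbS^4$ on the lower hemisphere, then $v=p$ in the lower half ball.
\end{itemize}
\end{proposition}

The proof relies on a family of M\"obius transformations of $\bbB$. Fix an orthonormal basis $e_1,\dots,e_5$ of $\So$, and let $\langle\,\cdot\,\rangle$ denote the mean over the ten vectors $a=\pm e_i$. Thus $\langle a\rangle=0$ and $\langle(a\cdot z)(a\cdot z')\rangle=\frac15\,z\cdot z'$.

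\begin{lemma}\label{lem:mob}
There is a universal $t_0>0$ such that, for each $p\in\bbS^4$, there are smooth maps $\Phi_a(t,z)\in\bbB$ and functions $J_a(t,z)>0$ on $[-t_0,t_0]\times\bbB$ with $\Phi_a(0,z)=z$, $\Phi_a(t,p)=p$, and
\begin{gather}
|D_z\Phi_a\,\xi|=J_a|\xi|\quad\forall\xi\in\So,\qquad 1-|\Phi_a|^2=J_a\,(1-|z|^2),\label{eq:conf}\\
\langle J_a^2\rangle\leq1-\tfrac32t^2,\qquad\langle|\partial_t\Phi_a|^2\rangle\leq\tfrac{10}3|z-p|^2.\label{eq:gain}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} Put
\[
\zeta:=p-z,\qquad b:=ta-t^2p,\qquad k:=1-2\,b\cdot p,
\]
and write $X^*:=X/|X|^2$ for the inversion. Define $\Phi_a$ by $(p-\Phi_a)^*=k\zeta^*+b$, that is,
\[
\Phi_a:=p-\frac{k\zeta+|\zeta|^2b}N,\qquad N:=k^2+2k\,b\cdot\zeta+|b|^2|\zeta|^2,\qquad J_a:=\frac kN.
\]
All remainders below are uniform in $p$ and $z$. Since $k$ and $N$ are $1+O(t)$, these expressions are smooth for small $t$, also at $z=p$. Clearly $\Phi_a(0,z)=z$ and $\Phi_a(t,p)=p$.

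The inversion multiplies the length of tangent vectors at $X$ by $|X|^{-2}=|X^*|^2$, and $|p-\Phi_a|^2=|\zeta|^2/N$. This gives the first identity in \eqref{eq:conf} and, with dots denoting $t$-derivatives,
\begin{equation}\label{eq:speed}
|\partial_t\Phi_a|=\frac1N\,\big|\dot k\,\zeta+|\zeta|^2\,\dot b\big|.
\end{equation}
The second identity in \eqref{eq:conf} follows from
\[
1-|z|^2=|\zeta|^2(2p\cdot\zeta^*-1),\qquad 2p\cdot(k\zeta^*+b)-1=k\,(2p\cdot\zeta^*-1),
\]
where the first formula is used for both $z$ and $\Phi_a$. In particular, $\Phi_a$ takes values in $\bbB$.

\smallskip
\noindent\emph{Step 2: averaging.} As $|\zeta|^2=1+|z|^2-2p\cdot z$, we have
\[
\frac1{J_a}=1-2\,b\cdot z+\frac{|b|^2|\zeta|^2}k=1-2t\,a\cdot z+t^2(1+|z|^2)+O(t^3).
\]
Using $(1+x)^{-2}=1-2x+3x^2+O(x^3)$ and $|z|\leq1$, we find
\[
\langle J_a^2\rangle=1-2t^2(1+|z|^2)+\tfrac{12}5t^2|z|^2+O(t^3)\leq1-\tfrac85t^2+O(t^3).
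\]
Next, $\dot b=a+O(t)$ and $\dot k=-2a\cdot p+O(t)$, while $|z|\leq1$ gives $|\zeta|^2\leq2p\cdot\zeta\leq4$. By \eqref{eq:speed},
\[
\langle|\partial_t\Phi_a|^2\rangle=|\zeta|^2\Big(|\zeta|^2-\tfrac45\,p\cdot\zeta+\tfrac45+O(t)\Big)\leq\Big(\tfrac{16}5+O(t)\Big)|\zeta|^2.
\]
Since $\frac85>\frac32$ and $\frac{16}5<\frac{10}3$, \eqref{eq:gain} holds for $t_0$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
Set $D:=\int_{\bbS^2}|\nabla_{\rm tan}g|^2$ and $P:=\int_{\bbS^2}(1-|g|^2)^2$.

\smallskip
\noindent\emph{Step 1: the fixed point.} We choose $p\in\bbS^4$ with
\begin{equation}\label{eq:poinc}
\int_{\bbS^2}|g-p|^2\leq\tfrac32D+2P.
\end{equation}
Recall that the first nonzero eigenvalue of $-\Delta_{\bbS^2}$ is $2$. In case (b) we take the given $p$. The odd extension of $g-p$ from the upper hemisphere has mean zero, so $\int|g-p|^2\leq D/2$. Otherwise, let $\bar g$ be the mean of $g$, and let $p$ be a point of $\bbS^4$ nearest to $\bar g$. Then $|\bar g-p|=1-|\bar g|\leq|g-\bar g|+(1-|g|^2)$ a.e., and
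\[
\int_{\bbS^2}|g-p|^2=\int_{\bbS^2}\big(|g-\bar g|^2+|\bar g-p|^2\big)\leq3\int_{\bbS^2}|g-\bar g|^2+2P\leq\tfrac32D+2P.
\]

\smallskip
\noindent\emph{Step 2: the radial profile.} Fix once and for all a Lipschitz function $\tau:[0,1]\to[0,t_0]$ with $\tau(1)=0$ and
\[
\kappa:=\int_0^1r^2\tau'^2\,dr\leq\frac1{20},\qquad\sigma:=\frac32\int_0^1\tau^2\,dr-5\kappa>0.
\]
A small multiple of $\tau_n:=\min\{r^{-1/2},n\}-1$ will do for $n$ large. Indeed, $\int_0^1r^2\tau_n'^2=\frac12\log n$ and $\int_0^1\tau_n^2=2\log n+O(1)$.

\smallskip
\noindent\emph{Step 3: the competitor.} For $0<r\leq1$ and $y\in\bbS^2$, put
\[
v_a(ry):=\Phi_a\big(\tau(r),g(y)\big).
\]
Since $g(x/|x|)\in W^{1,2}(B_1)$, each $v_a$ belongs to $W^{1,2}(B_1;\bbB)$. By Lemma \ref{lem:mob}, it has trace $g$ and satisfies (a) and (b). In polar coordinates, \eqref{eq:conf}, \eqref{eq:gain} and \eqref{eq:poinc} give
\begin{align*}
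\Big\langle\int_{B_1}|\nabla v_a|^2\Big\rangle
&=\int_0^1\!\!\int_{\bbS^2}\langle J_a^2\rangle|\nabla_{\rm tan}g|^2+r^2\tau'^2\langle|\partial_t\Phi_a|^2\rangle\,d\mathcal H^2dr\\
&\leq\Big(1-\frac32\int_0^1\tau^2\Big)D+\frac{10}3\kappa\Big(\frac32D+2P\Big)\leq(1-\sigma)D+\frac P3,\\
\Big\langle\int_{B_1}(1-|v_a|^2)^2\Big\rangle
&=\int_0^1r^2\!\int_{\bbS^2}\langle J_a^2\rangle(1-|g|^2)^2\,d\mathcal H^2dr\leq\frac P3.
\end{align*}
As $m\geq1$, one of the ten maps $v_a$ satisfies \eqref{eq:ext} with $\theta:=\max\{1-\sigma,\frac23\}$.
\end{proof}

\subsection{Decay of the energy up to the boundary}

We treat both problems together by allowing $\mu=\infty$, in which case ``minimizer'' and ``admissible'' refer to $\mathcal E_\lambda$ and $\mathcal A_{\Qb}(\Omega)$. Put
\[
\eps:=\sqrt{2/\mu},\qquad e(u):=|\nabla u|^2+\eps^{-2}(1-|u|^2)^2,\qquad E(u,U):=\int_Ue(u)\,dx.
\]
For $\mu=\infty$ we have $\eps=0$, and the second term of $e$ is omitted. From now on, $C$ denotes constants depending only on $\lambda$, $\Omega$ and $\Qb$.

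The Lipschitz image $\Qb(\partial\Omega)$ has dimension at most two, so it omits a point of $\bbS^4$. By stereographic projection from that point, $\Qb$ has a Lipschitz extension $\overline\Omega\to\bbS^4$. This map is admissible for every $\mu$. Hence minimizers exist by the direct method, and they satisfy
\begin{equation}\label{eq:total}
E(Q,\Omega)\leq C.
\end{equation}

\begin{proposition}\label{prop:decay}
There is a universal $\gamma\in(1,2)$ such that, for every $\mu\in(0,\infty]$, every minimizer $Q$ satisfies $|Q|\leq1$ a.e. and
\begin{equation}\label{eq:decay}
E(Q,B_r(x)\cap\Omega)\leq Cr^\gamma\qquad\text{for all }x\in\overline\Omega\text{ and }r>\eps.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\delta>0$ and $\gamma\in(1,2)$ with $(1+\delta)^2\theta\leq1/\gamma$.

\smallskip
\noindent\emph{Step 1: almost minimality.} For $z\in\bbS^4$ and $\rho\geq1$ we have $\frac d{d\rho}W(\rho z)=\rho^2(\rho-\widetilde\beta(z))/\sqrt6\geq0$. So the nearest point projection onto $\bbB$ increases neither $W$ nor the Dirichlet integral, and it strictly lowers the penalty outside $\bbB$. Hence $|Q|\leq1$. Since $W$ is bounded on $\bbB$, minimality gives
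\begin{equation}\label{eq:almost}
E(Q,U)\leq E(u,U)+C|U|
\end{equation}
for every admissible $\bbB$-valued map $u$ that agrees with $Q$ outside $U\subset\Omega$.

\smallskip
\noindent\emph{Step 2: interior balls.} Let $x\in\Omega$, $d:={\rm dist}(x,\partial\Omega)$ and $f(r):=E(Q,B_r(x))$. For a.e. $r\in(\eps,d)$, Proposition \ref{prop:ext} applies to $g(y):=Q(x+ry)$ with $m:=r^2/\eps^2$. (If $\eps=0$, take $m=1$ and use (a).) The integral on the right of \eqref{eq:ext} is at most $f'(r)$. The extension, rescaled to $B_r(x)$, thus has energy at most $\theta rf'(r)$, and \eqref{eq:almost} yields
\begin{equation}\label{eq:ode}
f(r)\leq\frac r\gamma f'(r)+Cr^3.
\end{equation}

\smallskip
\noindent\emph{Step 3: boundary balls.} Let $x_0\in\partial\Omega$. In suitable orthonormal coordinates centered at $x_0$, the set $\Omega$ is locally $\{x_3>\psi(x')\}$, with $\psi(0)=0$ and $\nabla\psi(0)=0$. Put $\Psi(y):=(y',y_3+\psi(y'))$ and $B_r^+:=B_r\cap\{y_3>0\}$. We work in $B_{r_0}$, where $r_0>0$ is small and depends only on $\Omega$ and $\Qb$. There $\det D\Psi=1$, $|D\Psi-I|\leq Cr_0$, and
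\begin{equation}\label{eq:chart}
B_{r/2}(x_0)\cap\Omega\subset\Psi(B_r^+)\subset\Omega\qquad\text{for }r\leq r_0.
\end{equation}
To make the boundary datum constant, set
\[
p:=\Qb(x_0),\quad q(y):=\Qb(\Psi(y',0)),\quad n:=\frac{p+q}{|p+q|},\quad R(y)z:=2(n\cdot z)n-z.
\]
Then $R(y)$ is a linear isometry of $\So$, Lipschitz in $y$, which exchanges $q(y)$ and $p$. For a $\bbB$-valued map $u$, let $\widetilde u(y):=R(y)u(\Psi(y))$. We have $|\widetilde u|=|u\circ\Psi|$, and $|\nabla\widetilde u|$ differs from $|\nabla(u\circ\Psi)|$ by at most $C$. By Young's inequality, if $r_0$ is small enough,
\begin{equation}\label{eq:compare}
\begin{aligned}
E(\widetilde u,B_r^+)&\leq(1+\delta)E(u,\Psi(B_r^+))+Cr^3,\\
E(u,\Psi(B_r^+))&\leq(1+\delta)E(\widetilde u,B_r^+)+Cr^3.
\end{aligned}
\end{equation}

The map $\widetilde Q$ has trace $p$ on $\{y_3=0\}$. Extend it by $p$ to the lower half ball, and now let $f(r):=E(\widetilde Q,B_r)$. As in Step 2, for a.e. $r\in(\eps,r_0)$ we obtain a map on $B_r$ with the same trace as $\widetilde Q$ and energy at most $\theta rf'(r)$. By (b), it equals $p$ in the lower half ball. Its restriction to $B_r^+$ is therefore $\widetilde u$ for an admissible $u$ that agrees with $Q$ outside $\Psi(B_r^+)$. From \eqref{eq:almost} and \eqref{eq:compare} we get $f(r)\leq(1+\delta)^2\theta rf'(r)+Cr^3$, so \eqref{eq:ode} holds again.

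\smallskip
\noindent\emph{Step 4: integration.} In both cases $f$ is absolutely continuous, and \eqref{eq:ode} gives $(r^{-\gamma}f)'\geq-Cr^{2-\gamma}$. Thus
\begin{equation}\label{eq:integrated}
r^{-\gamma}f(r)\leq\rho^{-\gamma}f(\rho)+C\qquad\text{for }\eps<r\leq\rho,
\end{equation}
with $\rho=d$ in Step 2 and $\rho=r_0$ in Step 3. For $r>r_0/2$, \eqref{eq:decay} follows from \eqref{eq:total}. For smaller $r$ and $x\in\partial\Omega$, it follows from \eqref{eq:chart}--\eqref{eq:integrated} and \eqref{eq:total}. If $x\in\Omega$ and $r\geq d$, it follows because $B_r(x)\subset B_{2r}(x_0)$ for some $x_0\in\partial\Omega$. Finally, \eqref{eq:integrated} reduces the case $\eps<r<d$ to the case $r=d$.
\end{proof}

Set $s:=(1+\gamma)/2\in(1,\gamma)$. Summing \eqref{eq:decay} over dyadic annuli, we obtain
\begin{equation}\label{eq:weight}
\int_{\Omega\cap\{|y-x|>\eps\}}\frac{e(Q)(y)}{|x-y|^s}\,dy\leq C\qquad\text{for all }x\in\overline\Omega.
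\end{equation}

\subsection{Facts from linear theory}\label{sec:linear}

The Dirichlet Green function of $\Omega$ satisfies $|\nabla_xG(x,y)|\leq C|x-y|^{-2}$ \cite[Theorem 3.3]{GrWi}. If $u\in W^{1,2}_{\Qb}(\Omega;\So)$ and $\Delta u\in L^\infty$, then $u\in W^{2,q}(\Omega)$ for all $q<\infty$ \cite[Theorem 9.15]{GT}, so $u\in C^{1,\alpha}(\overline\Omega)$ for all $\alpha<1$. This applies in particular to the harmonic extension $h$ of $\Qb$.

If only $\Delta u\in L^1$, we still have $u=h-\int_\Omega G(\cdot,y)\Delta u(y)\,dy$. To see this, test with the Green potentials of smooth functions, which lie in $W^{1,2}_0\cap L^\infty$. Consequently,
\begin{equation}\label{eq:green}
|\nabla u(x)|\leq C+C\int_\Omega\frac{|\Delta u(y)|}{|x-y|^2}\,dy\qquad\text{for a.e. }x\in\Omega.
\end{equation}

Finally, a $C^{1,\alpha}$ solution of a system $\Delta u=F(u,\nabla u)$ with polynomial $F$ is smooth in $\Omega$ by Schauder theory, and hence analytic \cite[Theorem 6.7.6]{Mo}. Both Euler-Lagrange equations below have this form. The regularity claimed in Theorems \ref{thm:reg} and \ref{thm:melt} therefore holds as soon as $\Delta Q$ is bounded.

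%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularity of constrained minimizers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here $\eps=0$, and \eqref{eq:weight} turns the quadratic equation for $Q$ into a linear integral inequality for $|\nabla Q|^2$.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The variations $(Q+t\varphi)/|Q+t\varphi|$ give
\[
-\Delta Q=|\nabla Q|^2Q+\lambda\Big(Q^2-\frac13I-\tr(Q^3)Q\Big)
\]
in the sense of distributions. Thus $|\Delta Q|\leq Cw$, where $w:=1+|\nabla Q|^2\in L^1(\Omega)$. By \eqref{eq:green}, the Cauchy-Schwarz inequality and \eqref{eq:weight},
\[
w(x)\leq C+C\int_\Omega\frac{w(y)\,dy}{|x-y|^s}\int_\Omega\frac{w(y)\,dy}{|x-y|^{4-s}}\leq C+C\int_\Omega\frac{w(y)\,dy}{|x-y|^{4-s}}.
\]
Since $4-s<3$, the last kernel lies in $L^{j/(j-1)}_{\rm loc}(\R^3)$ for some integer $j\geq2$. By Young's convolution inequality, $w\in L^q$ with $q\leq j$ implies $w\in L^{\tilde q}$ with $1/\tilde q=1/q-1/j$. Starting from $q=1$, we reach $w\in L^\infty$ in $j$ steps. So $\Delta Q$ is bounded, and Subsection \ref{sec:linear} applies.
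\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Absence of melting in the Lyuksyutov regime}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For finite $\mu$ we use \eqref{eq:decay} at the scale $\eps$, together with the usual argument of Ginzburg-Landau theory \cite{BBH}: a gradient bound forces a zero of $Q$ to cost energy of order $\eps$.

\begin{proof}[Proof of Theorem \ref{thm:melt}]
By Proposition \ref{prop:decay}, $\phi:=1-|Q|^2$ takes values in $[0,1]$. The Euler-Lagrange equation is $\Delta Q=\lambda\nabla W(Q)-\mu\phi Q$, with $\nabla W$ the gradient in $\So$. Hence $\Delta Q$ is bounded, and the regularity follows.

To estimate $\phi$ we may assume $\eps\leq1$. We have $|\Delta Q|\leq C+2\eps^{-2}\phi$. Split the integral in \eqref{eq:green} at $|x-y|=\eps$, and apply the Cauchy-Schwarz inequality and \eqref{eq:weight} to the outer part:
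\[
|\nabla Q(x)|\leq\frac C\eps+\frac C\eps\Big(\int_{\Omega\cap\{|y-x|>\eps\}}\frac{\eps^{-2}\phi^2\,dy}{|x-y|^s}\Big)^{1/2}\Big(\int_\Omega\frac{dy}{|x-y|^{4-s}}\Big)^{1/2}\leq\frac C\eps.
\]
So $|\nabla\phi|\leq L/\eps$ for some $L=L(\lambda,\Omega,\Qb)\geq1$. Suppose that $M:=\phi(x)>0$. Since $\phi=0$ on $\partial\Omega$, the ball of radius $M\eps/(2L)$ about $x$ lies in $\Omega$, and $\phi\geq M/2$ on it. By \eqref{eq:decay},
\[
M^5\eps\leq C\,E(Q,B_{2\eps}(x)\cap\Omega)\leq C\eps^\gamma.
\]
This is the desired estimate, with $\nu=(\gamma-1)/10$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Topology of the biaxiality sets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $Q$ is any map satisfying $(HP_0)$--$(HP_3)$; minimality plays no further role. Homology is taken with coefficients in $\mathbb Z_2$. Besides basic degree theory, covering spaces and the Mayer-Vietoris sequence, we use three classical results.

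\begin{itemize}
\item[(F1)] A real analytic function on an open subset of $\R^3$ takes finitely many values at the critical points lying in a given compact set \cite{SoSo}.
\item[(F2)] Each level set of such a function has a locally finite triangulation \cite{Lo}. In particular, it is locally path connected.
\item[(F3)] (Alexander duality, \cite[Kapitel XI]{AH}.) Let $K\subset\R^3$ be homeomorphic to a finite polyhedron. A loop with nonzero class in $H_1(\R^3\setminus K)$ has odd linking number with some loop in $K$.
\end{itemize}

The unit vectors of $\Vm$ form a double cover of $\{\beta>-1\}$. We call a loop \emph{reversing} if its lifts to this cover are not closed. For $X\subset\{\beta>-1\}$, the monodromy of the cover is a homomorphism $H_1(X)\to\mathbb Z_2$, so a reversing loop in $X$ has nonzero class in $H_1(X)$. If $X$ is locally path connected and contains no reversing loop, then $\Vm$ has an orientation on $X$, by the lifting criterion.

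\begin{lemma}\label{lem:nonor}
If $t\in(-1,\bar\beta)$ is a regular value of $\beta$, then $\Vm$ has no orientation on $\{\beta\geq t\}$. Consequently, $\{\beta\geq t\}\cap\Omega$ contains a reversing loop.
\end{lemma}

\begin{proof}
The set $\{\beta\geq t\}$ is a compact oriented $3$-manifold. Its boundary is the disjoint union of $\partial\Omega$ and the closed, possibly empty, surface $\Sigma:=\{\beta=t\}$. Suppose that $v$ is an orientation of $\Vm$ on it. The total degree of $v$ on the boundary is zero, and $v=\pm v_{\rm max}$ on each component of $\partial\Omega$. By $(HP_3)$, $\deg(v,\Sigma)$ is odd.

On $\Sigma$ all eigenvalues are simple. The pairs $(x,w)$, where $x\in\Sigma$ and $w$ is a unit eigenvector for the smallest eigenvalue of $Q(x)$, form a double cover $\Pi:\widetilde\Sigma\to\Sigma$. We give it the pulled-back orientation. Since $w\perp v(x)$, the maps
\[
(x,w)\mapsto(\cos\vartheta)\,v(x)+(\sin\vartheta)\,w\in\bbS^2,\qquad0\leq\vartheta\leq\pi,
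\]
form a homotopy from $v\circ\Pi$ to $-v\circ\Pi$. The antipodal map of $\bbS^2$ has degree $-1$, so $0=\deg(v\circ\Pi,\widetilde\Sigma)=2\deg(v,\Sigma)$. This is a contradiction.

Thus $\{\beta\geq t\}$ contains a reversing loop, which we push off $\partial\Omega$ along a collar.
\end{proof}

\begin{lemma}\label{lem:link}
Let $K:=\{\beta=-1\}$. Every reversing loop in $\Omega\setminus K$ has odd linking number with some loop in $K$.
\end{lemma}

\begin{proof}
By $(HP_1)$, $K$ is a compact subset of $\Omega$. The open cover $\R^3=\Omega\cup(\R^3\setminus K)$ gives the exact sequence
\[
0=H_2(\R^3)\to H_1(\Omega\setminus K)\to H_1(\Omega)\oplus H_1(\R^3\setminus K),
\]
and $H_1(\Omega)=0$ by $(HP_2)$. A reversing loop is nonzero in $H_1(\Omega\setminus K)$, hence also in $H_1(\R^3\setminus K)$. In particular $K\neq\emptyset$. By (F2), $K$ is homeomorphic to a finite polyhedron, and (F3) applies.
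\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:reg} and \ref{thm:melt} give $(HP_0)$.

\smallskip
\noindent\emph{Step 1: proof of 1).} For $t<\bar\beta$, the set $\{\beta\leq t\}$ is a compact subset of $\Omega$. By (F1), there are finitely many critical values in $[-1,t]$, which proves the first assertion. If $t\in(-1,\bar\beta)$ is regular, the closed orientable surface $\Sigma:=\{\beta=t\}$ cuts $\overline\Omega$ into two manifolds with boundary, and the sequence
\[
H_1(\Sigma)\to H_1(\{\beta\leq t\})\oplus H_1(\{\beta\geq t\})\to H_1(\overline\Omega)=0
\]
is exact. By Lemma \ref{lem:nonor}, $H_1(\{\beta\geq t\})\neq0$. Hence $H_1(\Sigma)\neq0$, and some component of $\Sigma$ has positive genus.

\smallskip
\noindent\emph{Step 2: proof of 2) and 4).} Put $A:=\{\beta\leq t_1\}$ and $B:=\{\beta\geq t_2\}$, and choose a regular value $t\in(t_2,\bar\beta)$. Lemmas \ref{lem:nonor} and \ref{lem:link} give a loop $\ell_+$ in $\{\beta\geq t\}\subset B$ and a loop $\ell_-$ in $K\subset A$ with odd linking number. So $\ell_-$ is not contractible in $\R^3\setminus\ell_+$, a set containing both $A$ and $\overline\Omega\setminus B$. Likewise, $\ell_+$ is contractible neither in $B$ nor in $\overline\Omega\setminus A$. Both claims follow.

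\smallskip
\noindent\emph{Step 3: proof of 3).} Now $\beta$ extends to an analytic function $\widehat\beta$ on a neighborhood of $\overline\Omega$, so it has finitely many critical values on $\overline\Omega$ by (F1). The compact set $Z:=\{\beta=1\}$ contains $\partial\Omega$.

We first check that $Z$ is locally path connected, that is, that points $y\in Z$ close to a given $x\in Z$ can be joined to $x$ by paths in $Z$ of small diameter. By (F2), there is such a path from $y$ to $x$ in the level set $\widehat\beta^{-1}(1)$. If it avoids $\partial\Omega$, it lies in $Z$. Otherwise, we follow it up to its first point on $\partial\Omega$, and continue to $x$ by a short path in the surface $\partial\Omega\subset Z$.

Suppose that $Z$ contains no reversing loop. Then $\Vm$ has an orientation on $Z$. Extend it to a continuous map $\overline\Omega\to\R^3$, and project this map orthogonally onto $\Vm$ over $\{\beta>-1\}$. The projection is nonzero on a neighborhood of $Z$, which by compactness contains $\{\beta\geq t\}$ for some regular value $t\in(-1,1)$. Normalizing it contradicts Lemma \ref{lem:nonor}.

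Hence $Z$ contains a reversing loop, and so it is not simply connected. This loop cannot lie in $\partial\Omega$, where $v_{\rm max}$ orients $\Vm$. Therefore $Z$ meets $\Omega$.
\end{proof}

\end{document}
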